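\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ed}[1]{\mathbin{\overset{#1}{\text{---}}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Weyl Chambers, Volumes and Topology\\ of the Moduli of Real Plane Quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heckman and Rieken uniformized the six components of the moduli space of smooth real plane quartics by real hyperbolic space, and described the component of curves with four ovals explicitly. We describe the other five. For every component we give the Weyl chamber, the discrete group, the volume and the homeomorphism type as an orbifold. Exactly three of the six groups are reflective. All six components are aspherical, and two of them have orbifold fundamental group $\Aut(\mathsf F_2)$.
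\end{abstract}

\section{Introduction}

A period map from a moduli space to a complex ball quotient can be used to put real hyperbolic structures on the components of the real moduli space. For cubic surfaces, Allcock, Carlson and Toledo \cite{ACT} did this and then determined the discrete group, the volume and the orbifold fundamental group of every component. Related uniformizations were given by Chu \cite{Chu} for binary octics and by de Gaay Fortman \cite{dGF} for binary quintics. For plane quartics the uniformization is due to Heckman and Rieken \cite{HR}, who start from Kondo's period map \cite{Kondo}. In this article we compute the groups, the volumes and the topology of all six components.

The smooth real quartics form an open subset of $\mathbb{P}^{14}(\R)$ with six components $\mathcal U_1,\dots,\mathcal U_6$, numbered as in Table \ref{main}. We write $\Q_j$ for the orbifold $PGL_3(\R)\backslash\mathcal U_j$. Let $\G=\Z[i]$ and consider the Hermitian $\G$-lattices
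\[
\Lambda_2=\begin{pmatrix}-2&1+i\\1-i&-2\end{pmatrix},\qquad
\Lambda_{1,1}=\begin{pmatrix}0&1+i\\1-i&0\end{pmatrix},\qquad
\Lambda=\Lambda_2^3\oplus(2).
\]
The Hermitian form is denoted by $h$ and is linear in its second argument. Let $\Gamma$ be the unitary group of $\Lambda$ and $\B$ the ball of positive lines in $\Lambda\otimes_\G\C$. A root of $\Lambda$ is a vector $r$ with $h(r,r)=-2$, and its mirror $H_r\subset\B$ consists of the lines orthogonal to $r$. A superscript $\circ$ means that all mirrors have been removed. An antiunitary involution $\chi$ of $\Lambda$ fixes a real hyperbolic $6$-space $\B^\chi\subset\B$, whose stabilizer in $P\Gamma$ is denoted by $P\Gamma^\chi$.

\begin{thm}[Heckman and Rieken \cite{HR}]\label{HRthm}
For the six antiunitary involutions $\chi_j$ listed in \eqref{six} there are isomorphisms of orbifolds $\Q_j\cong P\Gamma^{\chi_j}\backslash(\B^{\chi_j})^\circ$.
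\end{thm}

Let $W_j$ be the group generated by all reflections in $P\Gamma^{\chi_j}$, let $C_j$ be a chamber of $W_j$, and let $\Sigma_j$ be the stabilizer of $C_j$, so that
\[ P\Gamma^{\chi_j}=W_j\rtimes\Sigma_j. \]
Heckman and Rieken show that $C_1$ is a polytope with $13$ walls and that $\Sigma_1\cong S_4$. They determine the other five groups up to finite index. They close by asking for the other five chambers, which they expect to have complicated Coxeter diagrams requiring a computer. Our first result answers this question. Volumes are taken in curvature $-1$.

\begin{thm}\label{thmA}
The chambers $C_j$ and the groups $\Sigma_j$ for $j=2,\dots,6$ are given explicitly in Theorems \ref{ch23}, \ref{ch45} and \ref{ch6}. The number of walls of $C_j$, the type of $\Sigma_j$ and the volume of $\Q_j$ are as in Table \ref{main}. In particular $W_j$ has finite index in $P\Gamma^{\chi_j}$ if and only if $j\le3$.
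\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{clcccc}
\toprule
$j$&real locus&walls&$\Sigma_j$&volume&$\pi_1^{\mathrm{orb}}(\Q_j)$\\
\midrule
1&four ovals&13&$S_4$&$\pi^3/5760$&$S_4$\\
2&three ovals&23&$S_4$&$\pi^3/720$&$S_4$\\
3&two unnested ovals&68&$W(B_2)\wr S_2$&$\pi^3/240$&$D_\infty\wr S_2$\\
4&one oval&$\infty$&$\Z^4\rtimes N$&$\pi^3/180$&$\Aut(\mathsf F_2)$\\
5&two nested ovals&$\infty$&$\Z^4\rtimes N$&$\pi^3/1440$&$\Aut(\mathsf F_2)$\\
6&empty&$\infty$&index $30$ in $[3,3,3,4,3]$&$\pi^3/2880$&$(\mathsf F_5\rtimes\mathsf F_3).W(D_4)$\\
\bottomrule
\end{tabular}
\caption{The six components. Here $N$ is the group of order $192$ from Lemma \ref{N}, $D_\infty$ is the infinite dihedral group, $\mathsf F_n$ is free of rank $n$, and the dot denotes a group extension.}
\label{main}
\end{table}

Thus Vinberg's algorithm does not terminate for the last three groups. The volumes are in the ratio $1:8:24:32:4:2$. The chambers are simple enough to locate the whole discriminant in them, and this gives our second result. Let $\Conf_4(\Hy^2)$ be the space of four-point subsets of the hyperbolic plane, and let
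\[ Y=SO(3)\backslash\{(v_1,\dots,v_4)\in(S^2)^4\ ;\ v_k\ne\pm v_l\text{ for }k\ne l\}. \]
The group $W(D_4)$ acts on the $5$-manifold $Y$ by permutations and even numbers of sign changes.

\begin{thm}\label{thmB}
There are homeomorphisms of orbifolds
\begin{align*}
\Q_1\cong\Q_2&\cong S_4\backslash\R^6,&
\Q_3&\cong\Sigma_3\backslash(\R^2\times\C^*\times\C^*),\\
\Q_4\cong\Q_5&\cong\R\times\bigl(\Isom(\Hy^2)\backslash\Conf_4(\Hy^2)\bigr),&
\Q_6&\cong\R\times\bigl(W(D_4)\backslash Y\bigr),
\end{align*}
where the actions in the first line are the linear actions of Theorem \ref{ch23}. Every $\Q_j$ is aspherical, with the orbifold fundamental group shown in Table \ref{main}.
\end{thm}

Bonifant and Milnor \cite[\S9]{BM} ask about the topology, and in particular the fundamental groups, of the components of the space of smooth real plane curves. In degree four we obtain the following.

\begin{cor}\label{corU}
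The universal cover of $\mathcal U_j$ is homotopy equivalent to $S^3$, and $\pi_1(\mathcal U_j)$ is a central extension of $\pi_1^{\mathrm{orb}}(\Q_j)$ by $\Z/2$. Both $\mathcal U_1$ and $\mathcal U_2$ are homotopy equivalent to $SO(3)/S_4$.
\end{cor}

We realize each $P\Gamma^{\chi_j}$ with $j\ge2$ as the stabilizer of some linear algebra data modulo $2$ in one of three Coxeter groups. The diagrams of these three groups appear in \cite{HR}; we derive them again in coordinates that make the chambers visible. It turns out that $\Sigma_j$ fixes a point for $j\le3$, a cusp for $j=4,5$ and a wall for $j=5,6$. Reading off volumes and fundamental groups from a chamber is the method of \cite{ACT}, and the two fixed walls are identified with the help of \cite{Chu}. No computer calculation is needed.

\section{Lattices}

Real lattices are given signature $(6,1)$, which is opposite to the convention of \cite{HR}. Let $e_0,\dots,e_6$ be the standard basis of $\R^{6,1}$, with norm $(x,x)=-x_0^2+x_1^2+\dots+x_6^2$. Let $D_n$ be the lattice of integer vectors with even coordinate sum in the span of the \emph{last} $n$ basis vectors. We put
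\[ f=\sqrt2\,e_2,\qquad v=e_0+e_1,\qquad v'=e_0+e_2,\qquad \nu=e_0+e_1+e_2, \]
\[ L_a=\Z e_0\oplus D_6,\qquad L_b=\Z e_0\oplus\Z e_1\oplus\Z f\oplus D_4,\qquad L_c=\Z e_0\oplus\Z e_1\oplus\Z e_2\oplus D_4. \]
Note that $L_c=\Z\nu\oplus U\oplus D_4$, where $U=\Z v+\Z v'$ is the even unimodular lattice of rank two. Diagonal lattices are written with angle brackets.

\begin{lem}\label{iso}
There are isomorphisms
\begin{align*}
L_a&\cong\langle-1,1,1,1,1,2,2\rangle\cong\langle-2,1,1,1,1,1,2\rangle,\\
L_b&\cong\langle-1,1,1,1,2,2,2\rangle\cong\langle-2,1,1\rangle\oplus D_4.
\end{align*}
\end{lem}

\begin{proof}
Each of the following lines lists pairwise orthogonal vectors with the norms of the first diagonal lattice. They form a basis since the determinants agree.
\begin{align*}
L_a:\quad&3e_0+2e_1+e_2+\dots+e_5;\quad e_0+e_1+e_k\ (2\le k\le5);\quad 2e_0+e_1+\dots+e_5\pm e_6.\\
L_b:\quad&3e_0+f+2e_3+e_4+e_5;\quad e_1,\ e_0+e_3+e_4,\ e_0+e_3+e_5;\\
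&2e_0+f+2e_3,\ \ 2e_0+f+e_3+e_4+e_5\pm e_6.
\end{align*}
The other two isomorphisms follow from $\langle-2,1\rangle\cong\langle-1,2\rangle$, given by the basis $(1,1),(1,2)$.
\end{proof}

Each of our lattices satisfies $2L^\vee\subset L$. The space $\bar L=L/2L$ carries the form $b(x,y)=(x,y)\bmod2$, with radical $R=2L^\vee/2L$. The space $R$ carries the form $b'(x,y)=\frac12(x,y)\bmod2$. We call a class even or odd according to the value of $b(x,x)$, and define $b'$-even and $b'$-odd in the same way. A vector and its class are denoted by the same letter.

For $L_a$ the even classes in $\bar L/R$ are the even subsets of $\{1,\dots,6\}$ modulo complements. The nonzero ones correspond to the $15$ pairs $\{k,l\}$. The space $R$ has the $b'$-orthonormal basis $w_\pm=e_1+\dots+e_5\pm e_6$, and $w_++w_-$ is the class of $2e_k$ for each $k\ge1$. A signed permutation of $x_1,\dots,x_6$ exchanges $w_+$ and $w_-$ exactly when it changes an odd number of signs.

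For $L_b$ and $L_c$ we need the two planes $\bar D=D_4/2D_4^\vee$ and $R_D=2D_4^\vee/2D_4$ over $\mathbb F_2$. The sublattice $2D_4^\vee$ consists of the vectors of $D_4$ with norm divisible by $4$. Define a complex structure $I$ on $D_4$ by $Ie_3=e_4$ and $Ie_5=e_6$. Then $(1+I)D_4=2D_4^\vee$, so $1+I$ induces an isomorphism $\bar D\to R_D$. Up to the sign of the form, $(D_4,I)$ is the Gaussian lattice $\Lambda_2$.

\begin{lem}\label{N}
The group $O(D_4)=W(F_4)$ permutes the six isomorphisms $\bar D\to R_D$ transitively. The stabilizer of $1+I$ is $N=\{g\in O(D_4)\ ;\ gI=\pm Ig\}$, of order $192$.
\end{lem}

\begin{proof}
The reflections in vectors of norm $2$ generate $GL(\bar D)$ and act trivially on $R_D$. Those in vectors of norm $4$ generate $GL(R_D)$ and act trivially on $\bar D$. So the action is transitive, with stabilizers of order $1152/6=192$. The stabilizer of $1+I$ contains $N$. In turn $N$ contains complex conjugation and the complex reflection group $G_8$ of $\Lambda_2$, which has order $96$.
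\end{proof}

\section{Hyperbolic reflection groups}

We regard $\Hy^6$ as the set of rays with $(x,x)<0$ and $x_0>0$, and write $O^+(L)$ for the subgroup of $O(L)$ preserving it. A root of $L$ is a primitive vector $\alpha$ of positive norm whose reflection $s_\alpha$ preserves $L$. For our lattices the roots are the vectors of norm $1$ or $2$ and the primitive vectors of norm $4$ that lie in $2L^\vee$. A set $\Pi$ of simple roots defines the chamber $\{(x,\alpha)\le0\text{ for all }\alpha\in\Pi\}$. The following lemma is standard; compare Vinberg \cite{VinK3}.

\begin{lem}\label{split}
Let $W$ be a discrete reflection group with chamber $P$ and simple roots $\Pi$. Let $\Phi$ be a $W$-invariant set of roots of $W$, and put $J=\Pi-\Phi$. Then the chamber of $W(\Phi)$ containing $P$ is $W(J)P$. Its stabilizer in $W$ is $W(J)$, and its walls correspond to the roots in $W(J)(\Pi\cap\Phi)$.
\end{lem}

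\begin{proof}
For $\alpha\in\Pi$ the adjacent chambers $wP$ and $ws_\alpha P$ are separated by the hyperplane of $w\alpha$, and $w\alpha\in\Phi$ if and only if $\alpha\in\Phi$. So the chambers that can be reached from $P$ without crossing a hyperplane of $\Phi$ are the $wP$ with $w\in W(J)$.
\end{proof}

\subsection{Three Coxeter polytopes}

Put $\alpha_k=e_{k+1}-e_k$ for $1\le k\le5$, and
\begin{gather*}
\alpha_0=v+e_3+e_4,\qquad\alpha_6=-2e_6,\qquad\alpha_7=-e_3+e_4+e_5+e_6,\\
\beta=2e_0+f+2e_3,\qquad\gamma=v+f,\qquad\tau=2e_0+e_1+\dots+e_6.
\end{gather*}

\begin{prop}\label{vinberg}
The groups $O^+(L_a)$, $O^+(L_b)$ and $O^+(L_c)$ are generated by reflections. Their chambers $P_a,P_b,P_c$ have finite volume and the following simple roots and Coxeter diagrams, the second of which is a cycle with nine nodes:
\begin{align*}
\Pi_a:\quad&\alpha_1\ed{}\alpha_2\ed{}\alpha_3\ed{}\alpha_4\ed{}\alpha_5\ed4\alpha_6\ed4\tau\quad\text{together with}\quad\alpha_2\ed4\nu,\\
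\Pi_b:\quad&(-f)\ed\infty\gamma\ed4(-e_1)\ed4\alpha_0\ed{}\alpha_4\ed{}\alpha_5\ed4\alpha_6\ed{}\alpha_7\ed4\beta\ed\infty(-f),\\
\Pi_c:\quad&\nu\ed\infty(-e_2)\ed4\alpha_1\ed{}\alpha_0\ed{}\alpha_4\ed{}\alpha_5\ed4\alpha_6\ed{}\alpha_7.
\end{align*}
\end{prop}

\begin{proof}
We run Vinberg's algorithm \cite{Vin} with the height $(\alpha,e_0)^2/(\alpha,\alpha)$. The roots of height $0$ generate groups of type $B_6$, $A_1^2F_4$ and $B_2F_4$, and the listed roots orthogonal to $e_0$ are simple roots for them. The only positive heights below $2$ are $\frac12$ and $1$. The roots of these heights that have nonpositive products with the simple roots of height $0$ are:
\[
\begin{array}{lll}
\toprule
&\text{height }\frac12&\text{height }1\\
\midrule
L_a&\text{none}&\nu\\
L_b&\alpha_0,\ \gamma&e_0+f,\ \ e_0+e_3+e_4,\ \ 2v+2e_3\\
L_c&\alpha_0&\nu,\ \ e_0+e_3+e_4,\ \ 2v+2e_3\\
\bottomrule
\end{array}
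\]
Those of height $1$ other than $\nu$ have positive product with $\alpha_0$ or $\gamma$ and are rejected. At height $2$ we accept $\tau$ for $L_a$ and $\beta$ for $L_b$. To see that the volume is finite, so that the algorithm stops, we show that the inequalities imply $(x,x)\le0$.

For $L_a$ they read $x_1\ge\dots\ge x_6\ge0$, $x_1+x_2\le x_0$ and $x_1+\dots+x_6\le2x_0$. If $2x_1\le x_0$, then $\sum_{k\ge1}x_k^2\le2x_0x_1\le x_0^2$. Otherwise
\[ \textstyle\sum_{k\ge1}x_k^2\le x_1^2+(x_0-x_1)(2x_0-x_1)=x_0^2+(x_0-x_1)(x_0-2x_1)\le x_0^2. \]
For the other two lattices put $m=x_0-x_1$. The roots $\alpha_0,\alpha_4,\dots,\alpha_7$ give $0\le x_3\le m$ and
\[ x_3^2+\dots+x_6^2\le x_3^2+x_4(x_4+x_5+x_6)\le x_3(x_3+x_4)\le mx_3. \]
For $L_b$ write $x_2=\sqrt2u$. Then $0\le2u\le m$ and $u+x_3\le x_0$. For $L_c$ we have $0\le x_2\le\min(m,x_1)$. In both cases $x_1\ge0$ and $x_2^2+mx_3\le mx_0\le x_0^2-x_1^2$.

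None of the three diagrams has a symmetry, so the reflections generate $O^+(L)$.
\end{proof}

The roots $\alpha_0,\alpha_4,\dots,\alpha_7$ generate an affine Weyl group $W(\widetilde F_4)=D_4\rtimes W(F_4)$, which fixes $v$ and $e_2$. The translation attached to $\lambda\in D_4$ is
\begin{equation}\label{T}
T_\lambda(x)=x+(x,v)\lambda-(x,\lambda)v-\tfrac12(\lambda,\lambda)(x,v)v.
\end{equation}
After scaling $x$ so that $(x,v)=-1$, we get upper half-space coordinates
\begin{equation}\label{uhs}
z=(x_3,\dots,x_6),\qquad y=x_2,\qquad\eta=\sqrt{-(x,x)}.
\end{equation}
They satisfy $x_0-x_1=1$ and $x_0+x_1=|z|^2+y^2+\eta^2$. The group $W(\widetilde F_4)$ fixes $y$ and $\eta$, and $T_\lambda$ sends $z$ to $z-\lambda$.

\subsection{Euler characteristics}

\begin{prop}\label{euler}
The Euler characteristics of $O^+(L_a)$, $O^+(L_b)$ and $O^+(L_c)$ are $-1/11520$, $-1/4608$ and $-1/46080$.
\end{prop}

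\begin{proof}
The Euler characteristic of the Coxeter group with diagram $\Pi$ is $\epsilon(\Pi)=\sum_J(-1)^{|J|}/|W(J)|$, summed over the elliptic subdiagrams \cite{Serre}. It is multiplicative on disjoint unions, equals $1/|W|$ for an elliptic diagram, and vanishes for an affine one. Sorting the terms by the component that contains a given node $s$ yields
\[ \epsilon(\Pi)=\epsilon(\Pi-s)+\sum_{J\ni s}\frac{(-1)^{|J|}}{|W(J)|}\,\epsilon(\Pi-J^+). \]
Here $J$ is connected and elliptic, and $J^+$ consists of $J$ and its neighbours. Applying this at an end node of a linear diagram gives
\begin{gather*}
\epsilon[4,4,3]=\epsilon[3,3,3,4,3]=\epsilon[4,3,3,4,3]=0,\qquad\epsilon[4,4,3,3]=\tfrac1{384},\\
\epsilon[4,4,3,3,3,3]=\tfrac{17}{46080},\qquad\epsilon[3,4,3,4]=\tfrac1{1152},\qquad\epsilon[3,3,4,3,4]=\tfrac1{2304}.
\end{gather*}
Since $\epsilon[4,3,3,4,3]=0$, deleting the node $-f$ does not change $\epsilon(\Pi_b)$, and we do so. Now take $s=\nu$, $-e_1$ and $-e_2$ respectively. Omitting the zero terms, we get
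\begin{align*}
\epsilon(\Pi_a)&=\tfrac{17}{46080}-\tfrac1{2\cdot2\cdot384}+\tfrac1{384\cdot8}-\tfrac1{3840\cdot2}=-\tfrac1{11520},\\
\epsilon(\Pi_b)&=\tfrac1{2\cdot2304}-\tfrac1{2\cdot1152}+\tfrac1{8\cdot1152}-\tfrac1{48\cdot48}+\tfrac1{384\cdot8}=-\tfrac1{4608},\\
\epsilon(\Pi_c)&=\tfrac1{8\cdot1152}-\tfrac1{48\cdot48}+\tfrac1{384\cdot6}-\tfrac1{3840\cdot2}=-\tfrac1{46080}.\qedhere
\end{align*}
\end{proof}

\section{Gaussian lattices}

\subsection{Antiunitary involutions modulo two}

The involutions of \cite{HR} are built from the maps
\[ \psi_1(z)=\bar z,\qquad\psi_2(z_1,z_2)=(i\bar z_1,\bar z_2),\qquad\psi_2'(z_1,z_2)=(\bar z_2,\bar z_1), \]
and $\psi_4(z,z')=(\psi_2z',\psi_2z)$ for $z,z'\in\Lambda_2$. They are
\begin{equation}\label{six}
\chi_j=\psi_2^{\oplus(4-j)}\oplus(\psi_2')^{\oplus(j-1)}\oplus\psi_1\quad(j\le4),\qquad
\chi_j=\psi_4\oplus\psi_2\oplus\psi_1\quad(j=5,6).
\end{equation}
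For $j\le5$ the formula refers to the decomposition $\Lambda=\Lambda_2^3\oplus(2)$. For $j=6$ it refers to the decomposition $\Lambda\cong\Lambda_2^2\oplus\Lambda_{1,1}\oplus(-2)$ found in \cite{HR}. As observed there, the unitary map $(z_1,z_2)\mapsto(iz_2,z_1)$, applied to each summand of rank two, conjugates $\psi$ to $i\psi$ for $\psi=\psi_2,\psi_2',\psi_4$. So, up to conjugacy, $i\chi_j$ is obtained from $\chi_j$ by replacing $\psi_1$ with $i\psi_1$.

Let $\chi$ be one of the $\chi_j$ or $i\chi_j$. Let $L$ be the fixed lattice $\Lambda^\chi$ with the integral form $(x,y)=-\frac12h(x,y)$. Every $\lambda\in\Lambda$ equals $\frac12(p+iq)$ with $p=\lambda+\chi\lambda$ and $q=-i(\lambda-\chi\lambda)$ in $L$, and $p\in2L$ if and only if $q\in2L$. Multiplication by $i$ exchanges $p$ and $q$ modulo $2L$. Hence there are a subspace $K\subset\bar L$ and a linear map $\phi:K\to K$ with $\phi^2=1$ such that
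\begin{equation}\label{glue}
\Lambda=\{\tfrac12(p+iq)\ ;\ p,q\in L,\ p\in K,\ \phi(p)=q\text{ in }\bar L\}.
\end{equation}
Put $\theta=1+\phi$ and $K_0=\ker\theta$. A vector of $L$ is divisible by $1+i$ in $\Lambda$ exactly when its class lies in $K_0$.

\begin{lem}\label{stab}
The group $P\Gamma^\chi$ is the stabilizer of $(K,\theta)$ in $O^+(L)$.
\end{lem}

\begin{proof}
An element $g\in\Gamma$ preserves $\B^\chi$ if and only if $g\chi g^{-1}=i^k\chi$ for some $k$. The determinants of $\Lambda^\chi$ and $\Lambda^{i\chi}$ differ by a factor $2$, coming from the summand of rank one, so $k$ is even. Replacing $g$ by $ig$ if necessary, we get $k=0$. By \eqref{glue} the centralizer of $\chi$ is the stabilizer of $(K,\theta)$ in $O(L)$. It remains to divide by $\pm1$.
\end{proof}

The data for the summands are as follows. The fixed lattices are those of \cite{HR}.
\[
\begin{array}{llllll}
\toprule
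\psi&\text{acting on}&L&\text{generators of }L&K&\theta\\
\midrule
\psi_1&(\pm2)&\langle\mp1\rangle&1&0&0\\
i\psi_1&(\pm2)&\langle\mp2\rangle&1+i&\bar L&0\\
\psi_2&\Lambda_2&\langle1,1\rangle&p=(1+i,1),\ q=(0,1)&\mathbb F_2(p+q)&0\\
\psi_2&\Lambda_{1,1}&U&p=(1+i,0),\ q=(0,1)&\mathbb F_2\,p&0\\
\psi_2'&\Lambda_2&\langle1,2\rangle&p=(1,1),\ q=(1+i,1-i)&\bar L&p\mapsto q\mapsto0\\
\psi_4&\Lambda_2^2&D_4&\hat z=(z,\psi_2z),\ z\in\Lambda_2&\bar L&1+I\\
\bottomrule
\end{array}
\]
To check rows three to five, note that the vector $(2,0)$ equals $(1-i)(p-q)$, $(1-i)p$ and $p+i(p-q)$ respectively. In the last row $(2z,0)=\hat z-i\,\widehat{iz}$. Taking direct sums and using Lemma \ref{iso} gives the next proposition. The involutions $\chi_j$ and $i\chi_j$ have the same real ball, so we may use either.

\begin{prop}\label{data}
In each of the following cases $\theta(K)\subset R\subset K_0$.
\begin{itemize}
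\item[$i\chi_2$:] $L\cong L_a$, the space $K_0/R$ is a totally isotropic plane, $K=K_0^\perp$, and $\theta(K)$ is spanned by a $b'$-odd class.
\item[$\chi_3$:] $L\cong L_a$, the space $K_0/R$ is spanned by a nonzero even class, $K\subset K_0^\perp$, and $\theta$ is an isometry of $(K/K_0,b)$ onto $(R,b')$.
\item[$\chi_4$:] $L\cong L_b$, $K_0=R$, $K=o^\perp$ for an odd class $o\in\bar L/R$, and $\theta$ is an isometry of $(K/K_0,b)$ onto $(R,b')$.
\item[$i\chi_5$:] $L\cong L_b$, the space $K$ consists of all even classes, $K_0=K^\perp$, and $\theta$ maps $K/K_0$ isomorphically onto the $b'$-even part of $R$.
\item[$\chi_6$:] $L=L_c$ and $K=\mathbb F_2v\oplus D_4/2D_4$, with $\theta=0\oplus(1+I)$.
\end{itemize}
\end{prop}

\subsection{Mirrors in the real ball}

Let $\Phi$ be the set of vectors of $L$ that have norm $1$, or have norm $2$ and class in $K_0$. These are the generators of the groups $L\cap\G r$, where $r$ is a root of $\Lambda$ with $\chi H_r=H_r$. For such a generator $\alpha$ the reflection $s_\alpha$ is the square of the tetraflection $t_r\in\Gamma$, which multiplies $r$ by $i$ and fixes $r^\perp$.

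\begin{lem}\label{refl}
The reflections in $P\Gamma^\chi$ are exactly the $s_\alpha$ with $\alpha\in\Phi$.
\end{lem}

\begin{proof}
By Lemma \ref{stab}, a reflection in $P\Gamma^\chi$ extends to an automorphism $x\mapsto x-2h(r,x)r/h(r,r)$ of $\Lambda$, with $r$ primitive, $h(r,r)<0$ and $\chi r\in\G r$. Thus $h(r,r)$ divides $2h(r,x)$ for all $x\in\Lambda$. Since $2\Lambda^\vee\subset\Lambda$ we have $2\in h(r,\Lambda)$, so $h(r,r)$ is $-2$ or $-4$. In the second case $r$ lies in $2\Lambda^\vee=(1+i)\Lambda_2^3\oplus(2)$. By primitivity its last coordinate is prime to $1+i$. But then $h(r,r)\equiv2\bmod4$, a contradiction.
\end{proof}

Let $p,q\in L$ be orthogonal vectors of norm $2$ with $p\in K$ and $\phi(p)=q$ in $\bar L$. We call the subspace $\{p,q\}^\perp\subset\B^\chi$ an \emph{axis}. It equals $H_r\cap\B^\chi$ for the root $r=\frac12(p+iq)$. The element $t_rt_{\chi r}^{-1}$ commutes with $\chi$ and acts as a quarter turn about the axis.

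\begin{lem}\label{axes}
The orbifold $\Q_j$ is isomorphic to $\Sigma_j\backslash C_j^\circ$, and $C_j^\circ$ is the interior of $C_j$ with the axes removed. If an axis meets this interior, then its quarter turn lies in $\Sigma_j$.
\end{lem}

\begin{proof}
The first statement follows from Theorem \ref{HRthm} and Lemma \ref{refl}. Suppose that an interior point $x$ of $C_j$ lies on $H_r$. Then it also lies on $H_{\chi r}$, and $H_{\chi r}\ne H_r$. So $|h(r,\chi r)|<2$, and $h(r,\chi r)$ is $0$ or $\pm1\pm i$. In the second case we may assume that its real part is $1$, replacing $r$ by $ir$ if needed. Then $r+\chi r\in L$ has norm $1$ and is orthogonal to $x$, which is impossible. Hence $h(r,\chi r)=0$, and $p=r+\chi r$, $q=-i(r-\chi r)$ define an axis through $x$. Its quarter turn fixes $x$ and therefore preserves $C_j$.
\end{proof}

\subsection{The chambers of finite volume}

Consider the polytope
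\[ \Omega=\{\,|x_k|+|x_l|\le x_0\ \ (1\le k<l\le6),\quad|x_1|+\dots+|x_6|\le2x_0\,\}. \]
It is the union of the $46080$ images of $P_a$ under signed permutations. The list of $13$ simple roots in \cite{HR}, where this chamber is called $C_6$, shows after a change of signs that
\begin{equation}\label{C1}
C_1=\Omega\cap\{x_1\ge x_2\ge0,\ x_3\ge x_4\ge0,\ x_5\ge x_6\ge0\}.
\end{equation}

\begin{thm}\label{ch23}
In suitable coordinates
\[ C_2=\Omega\cap\{x_1\ge|x_2|,\ x_3\ge|x_4|,\ x_5\ge|x_6|\},\qquad C_3=\Omega\cap\{x_1\ge|x_2|\}. \]
These polytopes have $23$ and $68$ walls. The group $\Sigma_2\cong S_4$ is generated by the permutations of the ordered pairs $(x_1,x_2)$, $(x_3,x_4)$, $(x_5,x_6)$ and the even sign changes of $x_2,x_4,x_6$. The group $\Sigma_3\cong W(B_2)\wr S_2$ consists of the signed permutations $g$ of $x_3,\dots,x_6$ that preserve the partition $34|56$, extended by $(x_1,x_2)\mapsto(x_1,\det(g)x_2)$.
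\end{thm}

\begin{proof}
Let $\Psi$ be the set of roots of $L_a$ that have norm $1$ or lie in $2L_a^\vee$. Their reflections act trivially on $\bar L/R$. By Lemma \ref{split} with $J=\{\alpha_1,\dots,\alpha_5\}$ we have $O^+(L_a)=W(\Psi)\rtimes S_6$, and $\Omega_+=\Omega\cap\{x_1,\dots,x_6\ge0\}$ is a chamber of $W(\Psi)$.

After applying an element of $S_6$, the nonzero classes in $K_0/R$ are $\{1,2\},\{3,4\},\{5,6\}$ for $j=2$, and $\{1,2\}$ for $j=3$. Let $M_2=S_2^3$ and $M_3=S_2\times S_4$ be the corresponding Young subgroups, and put $\widetilde W_j=W(\Psi)\rtimes M_j$. The stabilizer of $K_0$ is $\widetilde W_2\rtimes S_3$ for $j=2$, where $S_3$ permutes the ordered pairs, and $\widetilde W_3$ for $j=3$. Every root outside $\Psi$ is $W(\Psi)$-conjugate to some $e_k-e_l$, and it lies in $\Phi$ exactly when $\{k,l\}\in K_0/R$. So $\Phi$ is an invariant set of roots of $\widetilde W_j$.

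Intersecting $\Omega_+$ with a chamber of $M_j$ gives a chamber of $\widetilde W_j$. Its walls are listed below. None is redundant, because the products of distinct roots in each row are nonpositive.
\[
\begin{array}{cll}
\toprule
j&\text{simple roots in }\Phi&\text{simple roots not in }\Phi\\
\midrule
2&\alpha_1,\alpha_3,\alpha_5;\ \ e_0+e_k+e_l\ (kl=12,34,56,13,15,35);\ \ \tau&-2e_2,\,-2e_4,\,-2e_6\\
3&\alpha_1;\ \ e_0+e_k+e_l\ (kl=12,13,34);\ \ \tau&-2e_2,\ \alpha_3,\alpha_4,\alpha_5,\alpha_6\\
\bottomrule
\end{array}
\]
We apply Lemma \ref{split} again, with $J$ the last column. For $j=2$ the group $W(J)$ consists of the sign changes of $x_2,x_4,x_6$. For $j=3$ it is generated by the sign change of $x_2$ and the signed permutations of $x_3,\dots,x_6$. This gives the stated chambers. Counting the $W(J)$-translates of the middle column gives $6+6+3+8=23$ and $2+2+8+24+32=68$ walls.

By Lemma \ref{stab}, $\Sigma_2$ is the stabilizer of $\theta(K)=\mathbb F_2w_\pm$ in $W(J)\rtimes S_3$. This is the subgroup with an even number of sign changes, namely $W(D_3)\cong S_4$.

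For $j=3$ we have $K_0^\perp/K_0=\mathbb F_2e_0\oplus\{0,\pi_1,\pi_2,\pi_3\}$, where the $\pi_k$ are the partitions of $\{3,4,5,6\}$ into two pairs. An orthonormal pair in this space has the form $e_0+\pi_k$, $e_0+\pi_l$ with $k\ne l$. After permuting coordinates we may assume that $\theta(e_0+\pi_2)=w_+$, $\theta(e_0+\pi_3)=w_-$ and $\pi_1=34|56$. An element of $W(J)$ preserves these data if and only if it fixes $\pi_1$ and exchanges $\pi_2,\pi_3$ exactly when it exchanges $w_+,w_-$. A permutation fixing $\pi_1$ exchanges $\pi_2$ and $\pi_3$ if and only if it is odd. So the second condition says that the determinant is $1$.
\end{proof}

\subsection{The chambers of infinite volume}

\begin{thm}\label{ch45}
In the coordinates \eqref{uhs} the chamber $C_5$ is given by $0\le y\le1/\sqrt2$ and
\begin{align*}
|z-\lambda|^2+y^2+\eta^2&\ge1&&(\lambda\in D_4),\\
|z-\mu|^2+(y-1/\sqrt2)^2+\eta^2&\ge1/2&&(\mu\in D_4^\vee-D_4),
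\end{align*}
and each of these inequalities defines a wall. The chamber $C_4$ is the double of $C_5$ across $y=1/\sqrt2$. As subgroups of $W(\widetilde F_4)$,
\[ \Sigma_5=D_4\rtimes N,\qquad\Sigma_4=(1+I)D_4\rtimes N. \]
The groups $P\Gamma^{\chi_5}$ and $P\Gamma^{\chi_4}$ have index $6$ and $48$ in $O^+(L_b)$.
\end{thm}

\begin{proof}
Here $R=\mathbb F_2f\oplus R_D$ and $\bar L/R=\mathbb F_2e_0\oplus\mathbb F_2e_1\oplus\bar D$. We have $K_0=R$ for $j=4$ and $K_0=R+\mathbb F_2v$ for $j=5$. By Proposition \ref{data} both are invariant under $O^+(L_b)$, and hence so is $\Phi$. The set $\Pi_b\cap\Phi$ is $\{-e_1,-f,\beta\}$ for $j=4$, and contains in addition $\gamma$ for $j=5$. By Lemma \ref{split},
\[ C_5=W(\widetilde F_4)P_b,\qquad C_4=C_5\cup s_\gamma C_5, \]
with stabilizers $W(\widetilde F_4)$ and $W(\widetilde F_4)\times\{1,s_\gamma\}$ in $O^+(L_b)$. The roots $-f$ and $\gamma$ give the bounds on $y$. The roots $-e_1$ and $\beta$ give the inequalities with $\lambda=0$ and $\mu=e_3$, and their translates give the others.

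Let $j=5$. Then $\theta$ is an isomorphism from $K/K_0=\bar D$ to $R_D$. By Lemma \ref{N} we may assume that it is $1+I$. By \eqref{T} the translations act trivially on $K/K_0$ and on $R$. So $\Sigma_5=D_4\rtimes N$, which has index $6$ in $W(\widetilde F_4)$.

Let $j=4$. There are eight odd classes in $\bar L/R$. By \eqref{T}, $T_\lambda$ fixes the class $e_0$ if $\lambda\in2D_4^\vee$, and sends it to $e_1+\lambda$ otherwise. So the $W(\widetilde F_4)$-orbit of $e_0$ has four elements. The reflection $s_\gamma$ adds $v$ to each odd class, and so maps this orbit onto the other four. We may therefore assume that $o=e_0$, with stabilizer $2D_4^\vee\rtimes W(F_4)$.

Now $K/R=\mathbb F_2e_1\oplus\bar D$. The isometry $\theta$ maps the even part $\bar D$ onto $R_D$, and so it maps $e_1$ to $f$. Again we may assume that $\theta=1+I$ on $\bar D$. Translations in $2D_4^\vee$ act trivially on $\bar L/R$ and on $R$. Hence $\Sigma_4=2D_4^\vee\rtimes N$, and the index is $8\cdot6$.
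\end{proof}

\begin{thm}\label{ch6}
Let $J=\Pi_c-\{\nu,-e_2\}$, so that $W(J)=[3,3,3,4,3]$ is a simplex group of finite covolume on $\nu^\perp\cong\Hy^5$. Then $C_6=W(J)P_c$. Its walls are the whole hyperplane $\nu^\perp$ and those with roots $w-\nu$, where $w$ runs through the infinite orbit $W(J)v$. The group $\Sigma_6$ is the stabilizer in $W(J)$ of the data in Proposition \ref{data}, and
\[ [W(J):\Sigma_6]=[O^+(L_c):P\Gamma^{\chi_6}]=30. \]
\end{thm}

\begin{proof}
Here $R=R_D$, so the norm modulo $4$ is well defined on $\bar L/R$. It vanishes on $K_0=R+\mathbb F_2v$. Thus $\Phi$ is the set of all vectors of norm $1$, and Lemma \ref{split} applies to $O^+(L_c)$. The roots in $J$ are orthogonal to $\nu$, and $-e_2=v-\nu$. This gives the walls. The orbit of $v$ contains $v'=s_{\alpha_1}v$ and all the $T_\lambda v'$, so it is infinite. Since $(w-\nu,\nu)=-1$, no other wall meets $\nu^\perp$ in $\Hy^6$.

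There are five nonzero classes of norm $0\bmod4$ in $\bar L/R$, namely $v$, $v'$ and $v+v'+\lambda$ with $0\ne\lambda\in\bar D$. By \eqref{T} they all lie in the $W(J)$-orbit of $v$. The space $K$ is determined by $K_0$, being the even part of $K_0^\perp$. Finally $W(F_4)$ fixes $v$ and is transitive on the six isomorphisms $K/K_0\to R$. So the orbit of $(K,\theta)$ has $5\cdot6$ elements, both under $W(J)$ and under $O^+(L_c)$.
\end{proof}

\section{Real plane quartic curves}

\subsection{The volumes of the six components}

\begin{proof}[Proof of Theorem \ref{thmA}]
Only the volumes remain. By the Gauss--Bonnet theorem, a hyperbolic $6$-orbifold of finite volume and Euler characteristic $\epsilon$ has volume $\frac{8\pi^3}{15}|\epsilon|$. We use $8\pi^3/15$ as the unit. By Proposition \ref{euler} the polytope $\Omega$ has volume $46080/11520=4$. By \eqref{C1} and Theorem \ref{ch23} the chambers $C_1,C_2,C_3$ are the fractions $\frac1{512},\frac1{64},\frac14$ of $\Omega$. Dividing by $|\Sigma_j|=24,24,128$ gives the volumes $\frac1{3072},\frac1{384},\frac1{128}$ for $\Q_1,\Q_2,\Q_3$. For $\Q_4,\Q_5,\Q_6$ the indices in Theorems \ref{ch45} and \ref{ch6} give
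\[ \tfrac{48}{4608}=\tfrac1{96},\qquad\tfrac6{4608}=\tfrac1{768},\qquad\tfrac{30}{46080}=\tfrac1{1536}.\qedhere \]
\end{proof}

\subsection{The geometry of the first three components}

\begin{proof}[Proof of Theorem \ref{thmB} for $j\le3$]
The finite group $\Sigma_j$ fixes an interior point of the convex set $C_j$. Rescaling the geodesics through this point identifies the interior of $C_j$ equivariantly with the tangent space $\R^6$. By Lemma \ref{axes} every axis that meets the interior passes through this point, so it becomes a linear subspace.

For $j=2$ the tangent space is the sum of the reflection representation of $S_4$ and the permutation representation of its quotient $S_3$. The same holds for $j=1$. Indeed, by \cite{HR} the group $\Sigma_1$ permutes the four roots $\alpha_1,\alpha_3,\alpha_5,\tau$ as $S_4$, and the three roots $e_0+e_{2k-1}+e_{2k}$ through $S_3$. These seven vectors form a basis of $\R^{6,1}$, and the tangent space is obtained by removing a trivial summand. In this representation an element of order $4$ has the eigenvalue $-1$, so it is not a quarter turn. Hence no axis meets the interior, and $\Q_1\cong\Q_2\cong S_4\backslash\R^6$.

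A signed permutation that is a quarter turn has trace $4$ on $\R^6$ and no eigenvalue $-1$. So it fixes four coordinates and rotates the other two. In $\Sigma_3$ the only possible axes are therefore $\{x_3=x_4=0\}$ and $\{x_5=x_6=0\}$. The first occurs, because $p=e_3+e_4$ has class $\pi_1$, so that $\theta(p)=w_++w_-$ and $\phi(p)=e_3-e_4$. The second is its image under $\Sigma_3$. Thus $C_3^\circ\cong\R^2\times\C^*\times\C^*$, which retracts equivariantly onto $S^1\times S^1$. The lifts to $\R$ of the action of $W(B_2)$ on $S^1$ form the group $D_\infty$. So $\Q_3$ is aspherical with fundamental group $D_\infty\wr S_2$.
\end{proof}

\subsection{Periods of real binary octics}

We recall the period map of Deligne and Mostow \cite{DM} and Matsumoto and Yoshida \cite{MY}, following \cite[\S\S2--3]{Chu}. Let $F$ be a binary octic form with distinct roots, and let $X_F$ be the curve $u^4=F$. The part of $H^1(X_F,\Z)$ on which $u\mapsto-u$ acts as $-1$ is a Gaussian lattice isomorphic to $\Lambda'=\Lambda_2^2\oplus\Lambda_{1,1}$. A framing is such an isomorphism, taken up to units.

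Framed eight-point subsets of $\mathbb P^1$ have no nontrivial automorphisms, and the period map identifies their moduli space with the mirror complement in the ball of $\Lambda'$. It is equivariant for $PU(\Lambda')$, and antiholomorphic maps of $\mathbb P^1$ induce antiunitary maps that respect periods. The monodromy of a half twist exchanging two of the eight points is a tetraflection or its inverse.

Up to conjugacy, $\mathbb P^1$ has two antiholomorphic involutions. They come from $\kappa(\xi_0,\xi_1)=(\bar\xi_0,\bar\xi_1)$ and $\kappa(\xi_0,\xi_1)=(\bar\xi_1,-\bar\xi_0)$. A form with $F\circ\kappa=\bar F$ is called real in the first case and antipodal in the second. Let $\mathcal O$ be the disjoint union of the orbifolds of real and of antipodal octic forms with distinct roots, taken modulo positive scalars and modulo $PGL_2(\R)$ and $PSU(2)$ respectively. For an antiunitary involution $\chi'$ of $\Lambda'$, let $Z(\chi')$ be the image of its centralizer in $PU(\Lambda')$. The next statement is a version of Chu's uniformization that keeps track of the sign of $F$.

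\begin{prop}\label{octics}
There is an isomorphism of orbifolds $\mathcal O\cong\coprod Z(\chi')\backslash(\B^{\chi'})^\circ$, where $\chi'$ runs through the antiunitary involutions of $\Lambda'$ up to conjugacy. Replacing $F$ by $-F$ replaces $\chi'$ by $i\chi'$.
\end{prop}

\begin{proof}
By the facts just recalled, an eight-point set with an antiholomorphic involution corresponds to a period point with a projective class $[\chi']$ that fixes it, and isomorphisms on the two sides correspond. The set determines $F$ up to a real scalar. The form $F$ determines the lift $(\xi,u)\mapsto(\kappa\xi,\bar u)$ of the involution to $X_F$, and hence a pair $\{\pm\chi'\}\subset[\chi']$. The isomorphism $X_F\to X_{-F}$ given by $u\mapsto e^{\pi i/4}u$ pulls the lift for $-F$ back to $(\xi,u)\mapsto(\kappa\xi,-i\bar u)$. So the two signs of $F$ correspond to the two pairs $\{\pm\chi'\}$ and $\{\pm i\chi'\}$. The scalar $i$ conjugates $\chi'$ to $-\chi'$, so the stabilizer of $\{\pm\chi'\}$ in $PU(\Lambda')$ is $Z(\chi')$.
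\end{proof}

Let $E_5$ be the wall $y=0$ of $C_5$, and let $E_6$ be the wall $\nu^\perp$ of $C_6$. We write $E_j^*$ for $E_j$ with all mirrors removed except the one containing it.

\begin{prop}\label{walls}
There are isomorphisms of orbifolds
\[ \Sigma_5\backslash E_5^*\cong\Isom(\Hy^2)\backslash\Conf_4(\Hy^2),\qquad\Sigma_6\backslash E_6^*\cong W(D_4)\backslash Y. \]
\end{prop}

\begin{proof}
Put $\alpha=f$ and $r=f/(1+i)$ for $j=5$, and $\alpha=r=\nu$ for $j=6$. Then $L=\Z\alpha\oplus L'$ orthogonally, and $(K,\theta)$ splits accordingly. In both cases its part in $\bar L'$ is $\mathbb F_2v\oplus D_4/2D_4$ with $\theta=0\oplus(1+I)$. By \eqref{glue} we get $\Lambda=\G r\oplus r^\perp$. The complement of a root is isomorphic to $\Lambda'$ or to $\Lambda_2^2\oplus(-2)\oplus(2)$ (\cite[Lemma 3.3]{Kondo}, see also \cite{HR}), and the determinant shows that $r^\perp\cong\Lambda'$. Let $\chi'$ be the restriction of $\chi$ to it.

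If another mirror $H_{r'}$ meets $H_r$, then $|h(r,r')|<2$ and $h(r,r')\in2\G$, so $r'\in\Lambda'$. It follows that $E_j$ is a chamber of $\Phi\cap L'$ in $\B^{\chi'}$. The group $Z(\chi')$ is the stabilizer of the vector $\alpha$ in $P\Gamma^\chi$. Since $\Sigma_j$ fixes $\alpha$, it is the stabilizer of $E_j$ in $Z(\chi')$. So $\Sigma_j\backslash E_j^*=Z(\chi')\backslash(\B^{\chi'})^\circ$. This space is connected, as only subspaces of codimension two are removed from the relative interior of $E_j$. It is therefore a component of $\mathcal O$, and we must decide which one.

All vectors of $L'$ with class in $K_0$ have norm divisible by $4$. So $\Phi\cap L'$ contains no vector of norm $2$, which means that $i\chi'$ fixes no root of $\Lambda'$.

For $j=5$ the involution $\chi'$ fixes the root $e_1$, so it is not conjugate to $i\chi'$. Hence $F$ cannot be deformed into $-F$. As Chu \cite[\S3]{Chu} observes, such a deformation exists if $F$ is antipodal or has a real root. In the first case one moves a root to its antipode, and in the second one moves every real root to the next one. So $F$ is real and definite. It is determined by its sign and its four roots in the upper half-plane, which gives the first isomorphism.

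For $j=6$ the lattice $L'=U\oplus D_4$ is even. So $\Phi\cap L'$ is empty, and $\chi'$ preserves no mirror. If $F$ were real, there would be a $\kappa$-invariant arc joining two of its roots and avoiding the others. The half twist along this arc is inverted by $\kappa$, so the mirror of its monodromy would be preserved by $\chi'$. Hence $F$ is antipodal.

The antipodal quadratic forms make up a Euclidean space $\R^3$, on which $PSU(2)$ acts as $SO(3)$. Up to a positive scalar, $F$ is a product of four such forms $v_1,\dots,v_4$ of length one, with $v_k\ne\pm v_l$. They are unique up to permutations and even numbers of sign changes. So the antipodal part of $\mathcal O$ is the connected orbifold $W(D_4)\backslash Y$.
\end{proof}

\subsection{The geometry of the last three components}

\begin{proof}[Proof of Theorem \ref{thmB} for $j=4,5$]
By Theorem \ref{ch45}, the interior of $C_j$ is given by an open interval for $y$ and an inequality $\eta>m(z,y)$, where $m\ge0$ is continuous and invariant under $W(\widetilde F_4)$. The coordinates $z$, $y$ and $\eta-m(z,y)$ identify it with $\R^4\times\R^2$, with $\Sigma_j$ acting on the first factor only.

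We determine the axes $\{p,q\}^\perp$ that meet the interior. Their quarter turns lie in $\Sigma_j$, and so fix $v$ and $f$. Hence $p=\lambda+av$ and $q=\mu+cv$, with $a,c\in\Z$ and $\lambda,\mu\in D_4$ of norm $2$. Two vectors of norm $2$ are congruent modulo $2D_4$ only if they agree up to sign. For $j=5$ we have $v\in K_0$, and the condition $\phi(p)=q$ says that $\mu=\pm I\lambda$ and $a\equiv c\bmod2$. For $j=4$ we have $v\notin K$, and the condition says that $\mu=\pm I\lambda$ and that $a$ and $c$ are even.

The axis is given by $(\lambda,z)=a$ and $(\mu,z)=c$. Put $\ell_\lambda(z)=(\lambda,z)+i(I\lambda,z)$, so that $\ell_\lambda(Iz)=i\ell_\lambda(z)$. We conclude that $C_j^\circ\cong(\R^4-\mathcal A_j)\times\R^2$, where
\[ \mathcal A_5=\bigcup_\lambda\ell_\lambda^{-1}\bigl((1+i)\G\bigr),\qquad\mathcal A_4=\bigcup_\lambda\ell_\lambda^{-1}(2\G) \]
and $\lambda$ runs through the vectors of norm $2$ in $D_4$. The map $1+I$ carries $\mathcal A_5$ to $\mathcal A_4$. It conjugates $g\in N$ to $g$ or $Ig$, so it conjugates $\Sigma_5$ to $\Sigma_4$. Therefore $\Q_4\cong\Q_5$.

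The other mirrors that meet $E_5$ are orthogonal to it, so the same coordinates give $E_5^*\cong(\R^4-\mathcal A_5)\times\R$. Hence $\Q_5\cong\R\times(\Sigma_5\backslash E_5^*)$, and Proposition \ref{walls} gives the stated homeomorphism.

The space $\Conf_4(\Hy^2)$ is aspherical, and its fundamental group is the braid group $\mathrm{Br}_4$. The group $PSL_2(\R)$ is homotopy equivalent to a circle, whose fundamental group maps isomorphically onto the centre of $\mathrm{Br}_4$. So the quotient orbifold is aspherical, with fundamental group $\mathrm{Br}_4$ modulo its centre. Choose the four base points on a line. The reflection in this line inverts the standard generators of $\mathrm{Br}_4$. The resulting semidirect product with $\Z/2$ is $\Aut(\mathrm{Br}_4)$ by \cite{DG}, and this group is isomorphic to $\Aut(\mathsf F_2)$ by \cite{DFG,KPS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} for $j=6$]
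Write a point of $\Hy^6$ as $x'-t\nu$, with $x'\in\nu^\perp$ of norm $-1$ and $|t|<1$. By Theorem \ref{ch6} the interior of $C_6$ is given by
\[ 0<t<m(x'),\qquad m(x')=\min\Bigl(1,\ \min_{w\in W(J)v}|(x',w)|\Bigr). \]
Locally only finitely many of the isotropic lattice vectors $w$ matter, so $m$ is positive and continuous. It is invariant under $W(J)$. An axis that meets the interior has its quarter turn in $\Sigma_6$, which fixes $\nu$. Its equations therefore involve only $x'$. So the coordinates $x'$ and $t/m(x')$ give an equivariant homeomorphism $C_6^\circ\cong E_6^*\times(0,1)$. Now apply Proposition \ref{walls}.

Forgetting $v_4$ and then $v_3$ exhibits $Y$ as an iterated fibre bundle over the interval of possible angles between $v_1$ and $v_2$. The fibres are spheres with six and four punctures. So $Y$ is aspherical with fundamental group $\mathsf F_5\rtimes\mathsf F_3$. This is a normal subgroup of $\pi_1^{\mathrm{orb}}(\Q_6)$ with quotient $W(D_4)$.
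\end{proof}

\begin{proof}[Proof of Corollary \ref{corU}]
The space $\mathcal U_j$ is a principal $PGL_3(\R)$-bundle over the aspherical orbifold $\Q_j$, and $PGL_3(\R)$ retracts onto $SO(3)$. The homotopy sequence gives an exact sequence
\[ 1\to\Z/2\to\pi_1(\mathcal U_j)\to\pi_1^{\mathrm{orb}}(\Q_j)\to1. \]
It also shows that an orbit map $SO(3)\to\mathcal U_j$ induces isomorphisms on the higher homotopy groups, and hence a homotopy equivalence of universal covers. For $j=1,2$ take the curve corresponding to $0\in\R^6$. Its stabilizer is isomorphic to $S_4$, so it is conjugate to the octahedral subgroup of $SO(3)$. By the same sequence, the inclusion of its orbit in $\mathcal U_j$ is an isomorphism on all homotopy groups.
\end{proof}

\end{document}
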